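\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[sc]{mathpazo}
\usepackage[numbers,sort&compress,square]{natbib}

\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eq}[1]{\textbf{Eq.~\ref{eq:#1}}}
\newcommand{\lo}{\underline{\varphi}}
\newcommand{\hi}{\overline{\varphi}}

\title{\textbf{Greedy opponents and two-point autocratic strategies\\ for repeated games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An ``autocratic'' strategy fixes the expected discounted value of a function of the players' actions, whatever the opponent does. Dimou and McAvoy showed that any constraint enforceable in this way, with any amount of memory, can be enforced at the same discount factor by a two-point reactive learning strategy. Here we give a short, self-contained proof of their theorem. Among the limits of the mixed actions that the given strategy plays on average, we take a maximin action and a minimax action for the stage game. We then compare two opponents who open with the same moves, after which one greedily raises the function and the other greedily lowers it. Both must produce the same total, and this one comparison yields every inequality needed to build a two-point strategy. The same proof characterizes the discount factors at which a constraint is enforceable, and a variant covers games without discounting.
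\end{abstract}

\section{Introduction}
How much must a player remember in order to control the outcome of a repeated game? For the prisoner's dilemma, \citet{press2012} found that one round of memory lets a player impose certain linear relationships on the two long-run payoffs. These ``zero-determinant'' strategies were later studied under discounting \citep{hilbe2015,ichinose2018} and generalized to ``autocratic'' strategies on arbitrary action spaces \citep{mcavoy2016}. \citet{ueda2022} determined which undiscounted games admit them. Most of this work begins with a strategy of short memory, and so leaves open whether a longer memory could enforce more.

\citet{dimou2025} settled this question. Their main result (Theorem~2 of \citep{dimou2025}) replaces any autocratic strategy by one that moves along a segment between two mixed actions, using only its last position and the opponent's last move. Their proof, the only one we know of, has three stages. The given strategy is first replaced by one that observes only the opponent. A potential is then defined on histories, and two mixed actions are extracted from sequences of histories approaching its supremum and infimum, using approximate inequalities and a split into three cases. Finally, these actions are assembled into a strategy through a general ``next-round correction'' condition.

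In this paper, we select the two mixed actions by their one-shot performance instead. One has the best guaranteed lower bound on the constraint function, and the other has the best guaranteed upper bound. With this choice, an opponent can keep every round above the second bound, or every round below the first, simply by playing greedily. Comparing these two opponents gives the required inequalities in a single line. The only limiting step in finding the two actions is to take the closure of a subset of the simplex.

Several ingredients come from earlier work. The final strategy, the inequalities that make it feasible, and the averaging over a player's own past actions are all due to \citet{dimou2025}, who also use a greedy opponent to obtain a sign condition in the undiscounted game. We describe the strategy in terms of a promised continuation value, a standard device since \citet{abreu1990}. Intervals of such values that leave the opponent indifferent underlie the belief-free equilibria of \citet{ely2005}. \citet{palasciano2020} studied a restricted (``opponent agnostic'') class of autocratic strategies in multi-state games. With one state, his fixed-point equations give maximin and minimax endpoints over a set of pure actions, subject to an inequality of the same form as our \eq{spread}. More recently, \citet{kangas2026} compared opponents with a common opening in games that the opponent may leave, and \citet{ueda2026} proved that feedback rules are universal among pure strategies in undiscounted games with deterministic transitions. Our contribution is the argument in Section~\ref{sec:greedy}, which obtains the inequalities directly from an arbitrary randomized strategy. We use no result from these papers.

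Section~\ref{sec:background} fixes the model. Section~\ref{sec:main} constructs the two-point strategy (Lemma~\ref{lem:construction}), proves the main result (Theorem~\ref{thm:main}), and treats the undiscounted case. Section~\ref{sec:example} gives an example, and Section~\ref{sec:discussion} compares the two proofs.

\section{Background and notation}\label{sec:background}

\subsection{Discounted games and behavioral strategies}
Players $X$ and $Y$ have finite action sets $S_{X}$ and $S_{Y}$, and $\Delta(S)$ denotes the set of distributions on $S$. Let $\mathcal{H}\coloneqq\bigcup_{t\geqslant 0}(S_{X}\times S_{Y})^{t}$ be the set of histories, with $\varnothing$ the empty one. Behavioral strategies are maps $\sigma_{X}:\mathcal{H}\rightarrow\Delta(S_{X})$ and $\sigma_{Y}:\mathcal{H}\rightarrow\Delta(S_{Y})$. In round $t=0,1,\dots$, the actions $s_{X}^{t}$ and $s_{Y}^{t}$ are drawn independently from the distributions prescribed at the current history.

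Fix any function $\varphi:S_{X}\times S_{Y}\rightarrow\mathbb{R}$. For $\tau\in\Delta(S_{X})$, write $\varphi(\tau,s_{Y})\coloneqq\sum_{s_{X}}\tau(s_{X})\varphi(s_{X},s_{Y})$ and
\begin{align*}
\lo(\tau)\coloneqq\min_{s_{Y}\in S_{Y}}\varphi(\tau,s_{Y});\qquad\hi(\tau)\coloneqq\max_{s_{Y}\in S_{Y}}\varphi(\tau,s_{Y}).
\end{align*}
Both functions are continuous on $\Delta(S_{X})$, and $\lo\leqslant\hi$.

\subsection{Autocratic and reactive learning strategies}
\begin{definition}[\citep{mcavoy2016,dimou2025}]
For $\lambda\in[0,1)$, a strategy $\sigma_{X}$ is $(\varphi,\lambda)$-autocratic if
\begin{align*}
\mathbb{E}_{\sigma_{X},\sigma_{Y}}\left[(1-\lambda)\sum_{t=0}^{\infty}\lambda^{t}\varphi(s_{X}^{t},s_{Y}^{t})\right]=0
\end{align*}
for every behavioral strategy $\sigma_{Y}$.
\end{definition}

\begin{definition}[\citep{mcavoy2019,dimou2025}]
A reactive learning strategy is given by $\sigma_{X}^{0}\in\Delta(S_{X})$ and a map $\sigma_{X}^{\ast}:\Delta(S_{X})\times S_{Y}\rightarrow\Delta(S_{X})$. It plays the mixed actions $\tau^{0}=\sigma_{X}^{0}$ and $\tau^{t+1}=\sigma_{X}^{\ast}[\tau^{t},s_{Y}^{t}]$. It is ``two-point'' if there are $\tau^{+},\tau^{-}\in\Delta(S_{X})$ such that the segment joining them contains $\sigma_{X}^{0}$ and is mapped into itself by $\sigma_{X}^{\ast}[\cdot,s_{Y}]$ for every $s_{Y}\in S_{Y}$.
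\end{definition}

Values of $\sigma_{X}^{\ast}$ off the segment are never used, so we leave them arbitrary. Repeating one mixed action forever is a two-point strategy with $\tau^{+}=\tau^{-}$. It is autocratic for every $\lambda$ if that action satisfies $\varphi(\tau,s_{Y})=0$ for all $s_{Y}$.

\section{Enforcement with two mixed actions}\label{sec:main}

\subsection{Constructing a two-point strategy}
Suppose that $\tau^{+}$ guarantees at least $M$ in a round, while $\tau^{-}$ guarantees at most $m$. Player $X$ can keep a record $v\in[m,M]$ of the value she still has to deliver, and lean toward $\tau^{+}$ when $v$ is large. This works as long as a single move of $Y$ cannot push the record out of $[m,M]$. The next lemma is the case $K=0$ of \citep[Lemma~2]{dimou2025}, with a direct proof.

\begin{lemma}\label{lem:construction}
Let $\lambda\in(0,1)$ and $\tau^{\pm}\in\Delta(S_{X})$, and put $M\coloneqq\lo(\tau^{+})$ and $m\coloneqq\hi(\tau^{-})$. Suppose that $m\leqslant 0\leqslant M$ and that
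\begin{align}\label{eq:spread}
(1-\lambda)\hi(\tau)+\lambda m\leqslant(1-\lambda)\lo(\tau)+\lambda M
\end{align}
for $\tau=\tau^{+}$ and $\tau=\tau^{-}$. Then some two-point reactive learning strategy is $(\varphi,\lambda)$-autocratic.
\end{lemma}

\begin{proof}
If $m=M=0$, then \eq{spread} gives $\hi(\tau^{+})=\lo(\tau^{+})=0$, and $X$ can repeat $\tau^{+}$. Otherwise $m<M$, and so $\tau^{+}\neq\tau^{-}$ because $\lo\leqslant\hi$. Let $v\mapsto\tau(v)$ be the affine bijection from $[m,M]$ onto the segment joining them, with $\tau(m)=\tau^{-}$ and $\tau(M)=\tau^{+}$. Define $f(v,s_{Y})$ by
\begin{align}\label{eq:promise}
v=(1-\lambda)\varphi(\tau(v),s_{Y})+\lambda f(v,s_{Y}).
\end{align}
By \eq{spread} and the definitions of $M$ and $m$,
\begin{align*}
(1-\lambda)\varphi(\tau^{+},s_{Y})+\lambda m&\leqslant M\leqslant\varphi(\tau^{+},s_{Y});\\
\varphi(\tau^{-},s_{Y})&\leqslant m\leqslant(1-\lambda)\varphi(\tau^{-},s_{Y})+\lambda M.
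\end{align*}
The first line says that $m\leqslant f(M,s_{Y})\leqslant M$, and the second that $m\leqslant f(m,s_{Y})\leqslant M$. Being affine, $f(\cdot,s_{Y})$ therefore maps $[m,M]$ into itself. Hence $\sigma_{X}^{0}\coloneqq\tau(0)$ and $\sigma_{X}^{\ast}[\tau(v),s_{Y}]\coloneqq\tau(f(v,s_{Y}))$ define a two-point reactive learning strategy.

Against any opponent, this strategy plays $\tau(v_{t})$ in round $t$, where $v_{0}=0$ and $v_{t+1}=f(v_{t},s_{Y}^{t})$. Given the history, $s_{X}^{t}$ has law $\tau(v_{t})$ and is independent of $s_{Y}^{t}$. Thus, by \eq{promise},
\begin{align*}
(1-\lambda)\mathbb{E}\left[\varphi(s_{X}^{t},s_{Y}^{t})\right]=(1-\lambda)\mathbb{E}\left[\varphi(\tau(v_{t}),s_{Y}^{t})\right]=\mathbb{E}[v_{t}]-\lambda\mathbb{E}[v_{t+1}].
\end{align*}
Multiply by $\lambda^{t}$ and sum over $t$. Since the $v_{t}$ are bounded, the right-hand side telescopes to $v_{0}=0$.
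\end{proof}

\subsection{Two greedy opponents}\label{sec:greedy}
We now find such a pair $\tau^{\pm}$ from any autocratic strategy.

\begin{theorem}[{\citet[Theorem~2]{dimou2025}}]\label{thm:main}
Let $\lambda\in[0,1)$. If any behavioral strategy $\sigma_{X}:\mathcal{H}\rightarrow\Delta(S_{X})$ is $(\varphi,\lambda)$-autocratic, then so is some two-point reactive learning strategy.
\end{theorem}

\begin{proof}
If $\lambda=0$, then $\varphi(\sigma_{X}[\varnothing],s_{Y})=0$ for all $s_{Y}$, and $X$ can repeat $\sigma_{X}[\varnothing]$. Assume $\lambda>0$.

Let $Y$ play a sequence $s_{Y}^{0},s_{Y}^{1},\dots$ fixed in advance. The law of $s_{X}^{t}$ then depends only on the word $w_{t}=(s_{Y}^{0},\dots,s_{Y}^{t-1})$, and we denote it by $\tau_{w_{t}}$. Since $\sigma_{X}$ is autocratic, every sequence satisfies
\begin{align}\label{eq:zero}
\sum_{t=0}^{\infty}\lambda^{t}\varphi(\tau_{w_{t}},s_{Y}^{t})=0.
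\end{align}
Let $A\subseteq\Delta(S_{X})$ be the closure of the set of all $\tau_{w}$, where $w$ ranges over finite words in $S_{Y}$. As $A$ is compact, we can choose $\tau^{+},\tau^{-}\in A$ with
\begin{align}\label{eq:choice}
M\coloneqq\lo(\tau^{+})=\max_{\tau\in A}\lo(\tau);\qquad m\coloneqq\hi(\tau^{-})=\min_{\tau\in A}\hi(\tau).
\end{align}

Fix a word $w$ of length $T$, and extend it to an infinite sequence in two ways. In the first, choose each $s_{Y}^{t}$ with $t\geqslant T$ to maximize $\varphi(\tau_{w_{t}},\cdot)$, so that $\varphi(\tau_{w_{t}},s_{Y}^{t})=\hi(\tau_{w_{t}})\geqslant m$. In the second, choose it to minimize, so that $\varphi(\tau_{w_{t}},s_{Y}^{t})=\lo(\tau_{w_{t}})\leqslant M$. The two sequences share the first $T$ terms of \eq{zero}, so they have the same tail $c\coloneqq(1-\lambda)\sum_{t\geqslant T}\lambda^{t-T}\varphi(\tau_{w_{t}},s_{Y}^{t})$. Bounding $c$ from below along the first sequence and from above along the second gives
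\begin{align}\label{eq:key}
m\leqslant(1-\lambda)\hi(\tau_{w})+\lambda m\leqslant c\leqslant(1-\lambda)\lo(\tau_{w})+\lambda M\leqslant M.
\end{align}
For the empty word, $c=0$, so $m\leqslant 0\leqslant M$. Moreover, \eq{key} shows that \eq{spread} holds at every $\tau_{w}$. By continuity it holds on all of $A$, and in particular at $\tau^{\pm}$. Lemma~\ref{lem:construction} now applies.
\end{proof}

This completes the proof of the main result. Rearranging \eq{spread} also shows how patient the players must be, which is the bound behind the formula for $\lambda_{\min}$ in \citep[Proposition~4]{dimou2025}.

\begin{corollary}\label{cor:threshold}
For $\lambda\in(0,1)$, a $(\varphi,\lambda)$-autocratic strategy exists if and only if there are $\tau^{\pm}\in\Delta(S_{X})$ with $\hi(\tau^{-})\leqslant 0\leqslant\lo(\tau^{+})$ and
\begin{align*}
\max_{\tau\in\{\tau^{+},\tau^{-}\}}\left(\hi(\tau)-\lo(\tau)\right)\leqslant\frac{\lambda}{1-\lambda}\left(\lo(\tau^{+})-\hi(\tau^{-})\right).
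\end{align*}
\end{corollary}

\begin{proof}
These are the hypotheses of Lemma~\ref{lem:construction}, and the proof of Theorem~\ref{thm:main} shows that they are necessary.
\end{proof}

\subsection{Games without discounting}
Call $\sigma_{X}$ $(\varphi,1)$-autocratic if $T^{-1}\sum_{t<T}\mathbb{E}_{\sigma_{X},\sigma_{Y}}[\varphi(s_{X}^{t},s_{Y}^{t})]\rightarrow 0$ for every $\sigma_{Y}$. For completeness, we include the corresponding result. Only the sign condition is needed here, and the argument is essentially that of Dimou and McAvoy.

\begin{theorem}[{\citet[Theorem~4]{dimou2025}}]
If any behavioral strategy is $(\varphi,1)$-autocratic, then so is some two-point reactive learning strategy.
\end{theorem}

\begin{proof}
Define $\tau^{\pm}$, $M$, and $m$ by \eq{choice}. Along the two greedy extensions of the empty word, the expected values of $\varphi$ are always at least $m$ and always at most $M$, respectively. Both averages tend to zero, so $m\leqslant 0\leqslant M$. If $\tau^{+}=\tau^{-}$, then $\varphi(\tau^{+},\cdot)$ vanishes and $X$ can repeat $\tau^{+}$.

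Otherwise, fix $B>\max|\varphi|$ and parametrize the segment affinely by $v\in[-B,B]$, with $\tau(\pm B)=\tau^{\pm}$. The affine map $f(v,s_{Y})\coloneqq v-\varphi(\tau(v),s_{Y})$ sends both endpoints into $[-B,B]$, since $0\leqslant\varphi(\tau^{+},s_{Y})\leqslant B$ and $-B\leqslant\varphi(\tau^{-},s_{Y})\leqslant 0$. It therefore defines a two-point strategy as in Lemma~\ref{lem:construction}, starting from $v_{0}=0$. Against any opponent, $\sum_{t<T}\mathbb{E}[\varphi(s_{X}^{t},s_{Y}^{t})]=-\mathbb{E}[v_{T}]$, which is bounded.
\end{proof}

\section{An example}\label{sec:example}
The following function is used in \citep{dimou2025} to show that mixed endpoints can lower the required discount factor:
\begin{align*}
\varphi=\bordermatrix{%
& L & R \cr
U &\ 4 & \ 1 \cr
D &\ -1 & \ 0 \cr
}.
\end{align*}
Take $\tau^{-}=D$, and let $\tau^{+}$ be uniform on $\{U,D\}$. Then $m=0$, $M=1/2$, and $\hi-\lo=1$ at both endpoints, so the inequality of Corollary~\ref{cor:threshold} holds for this pair exactly when $\lambda\geqslant 2/3$. The action $\tau(v)$ plays $U$ with probability $v$, and at $\lambda=2/3$, \eq{promise} gives $f(v,L)=1/2-v$ and $f(v,R)=v$. Thus, $X$ enforces the constraint by playing $D$ when $Y$ has used $L$ an even number of times, and by tossing a fair coin otherwise.

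\section{Discussion}\label{sec:discussion}
The two proofs of Theorem~\ref{thm:main} differ mainly in what they optimize. Up to the factor $1-\lambda$, the tail $c$ in \eq{key} is the potential that \citet{dimou2025} assign to the word $w$. They optimize this potential over histories, and must then convert its near-extreme values into inequalities about stage payoffs. We optimize the stage payoffs themselves, in \eq{choice}. The tail is then only the middle term of one chain of inequalities, and it is never compared across different words. This removes the approximating sequences of histories, the error terms, and the three cases. The sign condition and both feasibility inequalities are all read off from \eq{key}.

The auxiliary results of \citep{dimou2025} are not needed either. We never play the averaged actions $\tau_{w}$ as a strategy, so we need not show that they withstand adaptive opponents. The strategy that we do play is checked against all opponents by one telescoping sum, after checking feasibility at two endpoints. Since the hypothesis enters only through \eq{zero}, the conclusion holds even if $\sigma_{X}$ is assumed to enforce the constraint only against sequences fixed in advance.

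\end{document}
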